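\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\powerset}{\mathcal{P}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Collapsing the successor of a strong cardinal]{Projective generic absoluteness after collapsing the successor of a strong cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa_1<\cdots<\kappa_n$ be strong cardinals. Woodin obtained two-step $\bfSigma^1_{n+3}$ generic absoluteness by collapsing $2^{2^{\kappa_n}}$ to $\omega$, and Wilson lowered this cardinal to $2^{\kappa_n}$. We show that the same absoluteness holds in every generic extension in which $\kappa_n^+$ is countable. This answers a question of Wilson for all $n$, and the bound is optimal. The proof rests on the fact that, for measurable $\kappa$, there are only $\kappa^+$ trees on $\omega\times\kappa$ up to mutual homomorphism.
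\end{abstract}

\maketitle

\section{Introduction}

This article determines how much has to be collapsed in W.H.~Woodin's theorem on forcing projective generic absoluteness from strong cardinals. We first recall the principles involved and what is known about them. We work in ZFC, and all forcing is set forcing. \emph{One-step $\bfSigma^1_m$ generic absoluteness} is the assertion that $V$ and its generic extensions agree on $\Sigma^1_m$ statements about reals of $V$. \emph{Two-step $\bfSigma^1_m$ generic absoluteness} is the assertion that the one-step principle holds in every generic extension.

For $m=2$ both principles follow from Shoenfield's theorem. For $m=3$ the two-step principle holds exactly when every set has a sharp, by work of Martin and Solovay \cite{MarSol} and Woodin \cite{Woo}. Each further level costs one strong cardinal in consistency strength. The lower bound is due to Hauser \cite{Hau}. The upper bound is Woodin's theorem that if $\kappa_1<\cdots<\kappa_n$ are strong, then $\Col(\omega,2^{2^{\kappa_n}})$ forces two-step $\bfSigma^1_{n+3}$ generic absoluteness (see Steel \cite[Corollary 4.7]{SteDMT}).

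Wilson \cite[Theorem 1.1]{WilStrong} proved that $\Col(\omega,2^{\kappa_n})$ is enough. For $n=1$ he lowered the bound to $\kappa_1^+$ \cite[Theorem 1.3]{WilStrong}, by an argument based on the proof of $\Sigma^1_3$ correctness of the core model. He asked whether $\Col(\omega,\kappa_n^+)$ is enough when $n\ge2$ \cite[Question 1.4]{WilStrong}. We show that it is, and that it does not matter how $\kappa_n^+$ is made countable:

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\kappa_1<\cdots<\kappa_n$ be strong cardinals. Let $V[G]$ be any generic extension in which $(\kappa_n^+)^V$ is countable. Then in $V[G]$, two-step $\bfSigma^1_{n+3}$ generic absoluteness holds and every $\bfSigma^1_{n+2}$ set of reals is universally Baire.
\end{theorem}

\begin{remark}\label{rem:optimal}
The bound cannot be lowered for any $n$. Suppose that $V$ is the core model $K$ and that $\kappa_1<\cdots<\kappa_n$ are its first $n$ strong cardinals. Wilson \cite[Remark 1.2]{WilStrong} showed, using Hauser's work, that one-step $\bfSigma^1_{n+3}$ generic absoluteness then fails in the extension by $\Col(\omega,\kappa_n)$. The two-step principle persists to further generic extensions, and $\Col(\omega,\kappa_n)$ absorbs every poset of cardinality at most $\kappa_n$. So in this model no poset of cardinality less than $\kappa_n^+$ forces the two-step principle.
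\end{remark}

The proof of Theorem \ref{thm:main} uses no inner model theory. As in \cite{WilStrong}, we obtain a tree for the complement of a set of reals from a semiscale whose norms are rank functions of trees. The cardinal to be collapsed is a bound on the number of inequivalent norms. Each norm is coded by a subset of $V_\kappa$, where $\kappa$ is the relevant strong cardinal, and this gives Wilson's bound $2^\kappa$. Our new ingredient is that there are only $\kappa^+$ such norms, whatever the value of $2^\kappa$.

The reason is combinatorial. A \emph{homomorphism} between trees on $\omega\times\Ord$ is a map that preserves the initial segment relation and sends each node $(a,s)$ to a node of the form $(a,s')$. It need not be injective. Two trees are \emph{homomorphically equivalent} if each has a homomorphism to the other.

\begin{theorem}\label{thm:count}
If $\kappa$ is a measurable cardinal, then there are exactly $\kappa^+$ trees on $\omega\times\kappa$ up to homomorphic equivalence.
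\end{theorem}

Behind this is a theorem of Shelah \cite{She} (see also \cite{EklShe} and \cite{WilTrees}): in any sequence of $\kappa$ trees with countably many labels, some tree has a homomorphism to a later one. Well-quasi-ordering theorems have been used for counting before, for example by Laver \cite{Lav} for order types. The closest precedent for Theorem \ref{thm:count} that we know is the theorem of Krill and Pitz \cite{KriPit} that there are exactly $\kappa^+$ topological types of graph-theoretic trees of any infinite cardinality $\kappa$. Their embeddings need not preserve levels or labels, and we need both to be preserved.

Section \ref{sec:trees} collects the facts about trees that we use. In Section \ref{sec:main} we prove Theorem \ref{thm:main}, assuming Theorem \ref{thm:count}. The latter is proved in Section \ref{sec:count}, which is independent of Section \ref{sec:main}.

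\section{Tree representations and rank functions}\label{sec:trees}

A \emph{real} is an element of $\omega^\omega$. Unless we say otherwise, a \emph{tree} is a tree on $\omega\times\Ord$, that is, a nonempty set of finite sequences from $\omega\times\Ord$ that is closed under initial segments. We identify a node of length $k$ with a pair $(a,s)\in\omega^k\times\Ord^k$. For a tree $T$ and a real $x$, put
\[
T_x=\{s\in\Ord^{<\omega}:(x\restriction|s|,s)\in T\},\qquad
p[T]=\{x\in\omega^\omega:T_x\text{ is illfounded}\}.
\]
If $T_x$ is wellfounded, $\rank_{T_x}$ denotes its usual rank function. We define
\[
\rho_T(x)=\begin{cases}\rank_{T_x}(\emptyset)&\text{if }x\notin p[T],\\ \infty&\text{if }x\in p[T],\end{cases}
\]
where $\infty$ is greater than every ordinal. Every transitive model of ZFC without the power set axiom that contains $T$ and $x$ computes $\rho_T(x)$ correctly.

A homomorphism from $U$ to $W$ induces, for every real $x$, a map $U_x\to W_x$ that preserves lengths and the initial segment relation. Hence $\rho_U(x)\le\rho_W(x)$. In particular, homomorphically equivalent trees $U$ and $W$ satisfy $\rho_U=\rho_W$ in every generic extension.

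For a node $u\in T$, let $T^u$ be the subtree $\{v\in T:v\subset u\text{ or }u\subset v\}$. If $u=(a,s)$ and $x\notin p[T]$ is a real extending $a$, then
\begin{equation}\label{eq:rank}
\rho_{T^u}(x)=\rank_{T_x}(s)+|s|,
\end{equation}
because each proper initial segment of $s$ has exactly one immediate successor in $(T^u)_x$.

A \emph{norm} on a set of reals $A$ is a map from $A$ to the ordinals. Norms are \emph{equivalent} if they induce the same prewellordering. A sequence $(\varphi_i:i<\omega)$ of norms on $A$ is a \emph{semiscale} if $A$ contains the limit of each convergent sequence in $A$ along which every $\varphi_i$ is eventually constant. The \emph{tree of the semiscale} is
\[
\tilde T=\{\emptyset\}\cup\bigl\{\bigl(x\restriction k,(\varphi_0(x),\ldots,\varphi_{k-1}(x))\bigr):x\in A,\ k<\omega\bigr\}.
\]
It satisfies $p[\tilde T]=A$. Indeed, $A\subset p[\tilde T]$ is clear. Conversely, let $f$ be a branch of $\tilde T_y$ and choose $x_k\in A$ witnessing $(y\restriction k,f\restriction k)\in\tilde T$ for each $k\ge1$. Then $x_k\to y$ and $\varphi_i(x_k)=f(i)$ for $k>i$, so $y\in A$.

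A pair of trees is \emph{$\Col(\omega,\lambda)$-absolutely complementing} if $\Col(\omega,\lambda)$ forces their projections to be complements. For infinite $\lambda$, every generic extension by a poset of cardinality at most $|\lambda|$ lies inside one by $\Col(\omega,\lambda)$, so the projections are complements in these extensions as well. A set of reals $A$ is \emph{universally Baire} \cite{FMW} if for every $\lambda$ there is such a pair $(T,\tilde T)$ with $A=p[T]$. In a generic extension, the \emph{canonical extension} of $A$ is the set $p[T]$ given by any such pair for large enough $\lambda$.

By a \emph{projective formula} we mean a $\Sigma^1_m$ or $\Pi^1_m$ formula with no parameters and one free real variable. Finite tuples of reals are coded by reals in the usual way.

\begin{definition}
A tree $T$ \emph{represents} a projective formula $\phi$ in a model if the model satisfies $p[T]=\{x\in\omega^\omega:\phi(x)\}$. We say that $\phi$ \emph{has trees} if for every cardinal $\lambda$ there is a tree that represents $\phi$ in all generic extensions by posets of cardinality at most $\lambda$.
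\end{definition}

The following facts are standard.

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}
\item If $\phi$ has trees, then it has trees in every generic extension, and it is absolute between any generic extension and any further generic extension.
\item If every $\Pi^1_m$ formula has trees, then so does every $\Sigma^1_{m+1}$ formula.
\item If $\kappa$ is measurable, then for every $\Pi^1_2$ formula there is a tree that represents it in all generic extensions by posets in $V_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For infinite $\lambda$, two successive extensions by posets of cardinality at most $\lambda$ amount to a single such extension. Together with the absoluteness of wellfoundedness, this gives (1). For (2), code the quantified real into the ordinal coordinate of the tree. Part (3) is the theorem of Martin and Solovay \cite{MarSol}; see Kanamori \cite[Section 15]{Kan} or Steel \cite[Section 7D]{SteCMIP}.
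\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $j:V\to M$ be an elementary embedding into a transitive class, with critical point $\kappa$, and let $\lambda\ge\kappa$ be a cardinal. We call $j$ \emph{$\lambda$-adequate} if $j(\kappa)>\lambda$ and $\powerset(\lambda)\subset M$. A strong cardinal $\kappa$ is the critical point of a $\lambda$-adequate embedding for every $\lambda\ge\kappa$. We will use such embeddings in the following way.
\begin{itemize}
\item[($\ast$)] Let $j:V\to M$ be $\lambda$-adequate and let $V[F]$ be a generic extension by a poset of cardinality at most $\lambda$. Then some generic extension of $M$ by a poset in $V^M_{j(\kappa)}$ has the same reals as $V[F]$.
\end{itemize}
To see this, replace the poset by a copy whose underlying set is contained in $\lambda$. This copy and all its nice names for reals are coded by subsets of $\lambda$. They therefore belong to $V^M_{j(\kappa)}$, and $M[F]$ is as required.

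Theorem \ref{thm:main} will be derived from the next lemma, which concerns arbitrary trees. For the extension by $\Col(\omega,2^{2^\kappa})$ it is essentially due to Woodin (see \cite[Theorem 4.5]{SteDMT}), and for the extension by $\Col(\omega,2^\kappa)$ it is due to Wilson \cite[Lemma 3.1]{WilStrong}.

\begin{lemma}\label{lem:complement}
Let $j:V\to M$ be a $\lambda$-adequate embedding with critical point $\kappa$, and let $T\in V$ be a tree. Let $V[G]$ be a generic extension, by a poset of cardinality at most $\lambda$, in which $(\kappa^+)^V$ is countable. Then $V[G]$ has a tree $\tilde T$ such that $(j(T),\tilde T)$ is $\Col(\omega,\lambda)$-absolutely complementing in $V[G]$.
\end{lemma}

We first show how the theorem follows. Each strong cardinal allows us to take one complement:

\begin{lemma}\label{lem:step}
Let $\kappa$ be a strong cardinal. Let $\phi$ be a projective formula, and let $T$ be a tree that represents $\phi$ in all generic extensions by posets in $V_\kappa$. Then
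\begin{enumerate}
\item $\phi$ has trees, and
\item $\neg\phi$ has trees in every generic extension $V[G]$ in which $(\kappa^+)^V$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\ge\kappa$ be a cardinal and let $j:V\to M$ be $\lambda$-adequate with critical point $\kappa$. By elementarity, $j(T)$ represents $\phi$ in all generic extensions of $M$ by posets in $V^M_{j(\kappa)}$. Transitive models with the same reals agree on $\phi$. So by ($\ast$), $j(T)$ represents $\phi$ in all generic extensions of $V$ by posets of cardinality at most $\lambda$. This proves (1).

For (2), take $\lambda$ to be at least the cardinality of the poset adding $G$, and let $\tilde T\in V[G]$ be given by Lemma \ref{lem:complement}. Consider a generic extension of $V[G]$ by a poset of cardinality at most $|\lambda|$. It is also a generic extension of $V$ by a poset of cardinality at most $\lambda$, so $j(T)$ represents $\phi$ in it. Hence $\tilde T$ represents $\neg\phi$ in it. Since $\lambda$ can be arbitrarily large, (2) follows.
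\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $n$ that, under the hypotheses of the theorem, every $\Pi^1_{n+2}$ formula has trees in $V[G]$.

First we find a generic extension $V[g]\subset V[G]$, by a poset in $V_{\kappa_n}$, in which every $\Pi^1_{n+1}$ formula has trees. If $n=1$, then $V$ itself will do, by Lemmas \ref{lem:standard}(3) and \ref{lem:step}(1). If $n>1$, then the poset $\Col(\omega,\kappa_{n-1}^+)$ of $V$ has fewer than $\kappa_n$ subsets in $V$, and these form a countable family in $V[G]$. So $V[G]$ contains a $V$-generic filter $g$ on this poset, and the induction hypothesis applies to $V[g]$.

By Lemma \ref{lem:standard}(2), every $\Sigma^1_{n+2}$ formula has trees in $V[g]$. Forcing with a poset in $V_{\kappa_n}$ preserves $\kappa_n^+$ and the strongness of $\kappa_n$ (see \cite{HamWoo}). Moreover, $V[G]$ is a generic extension of the intermediate model $V[g]$ (see \cite[Chapters 15 and 16]{Jec}). Lemma \ref{lem:step}(2), applied in $V[g]$, now shows that every $\Pi^1_{n+2}$ formula has trees in $V[G]$. This completes the induction.

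By Lemma \ref{lem:standard}(2), every $\Sigma^1_{n+3}$ formula has trees in $V[G]$. By Lemma \ref{lem:standard}(1), two-step $\bfSigma^1_{n+3}$ generic absoluteness holds there. Finally, each $\Sigma^1_{n+2}$ formula and its negation both have trees in $V[G]$. Fixing a real parameter in these trees shows that every $\bfSigma^1_{n+2}$ set is universally Baire in $V[G]$.
\end{proof}

We turn to the proof of Lemma \ref{lem:complement}. Let $\kappa$ be measurable. For trees $U$ and $W$ of any cardinality, write $U\sim_\kappa W$ if every generic extension by a poset in $V_\kappa$ satisfies
\[
\forall x,y\in\omega^\omega\ \bigl(\rho_U(x)\le\rho_U(y)\iff\rho_W(x)\le\rho_W(y)\bigr).
\]
This is an equivalence relation, definable from $\kappa$. Theorem \ref{thm:count} is used only through the following consequence.

\begin{lemma}\label{lem:norms}
If $\kappa$ is measurable, then $\sim_\kappa$ has at most $\kappa^+$ equivalence classes.
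\end{lemma}

\begin{proof}
Homomorphically equivalent trees are $\sim_\kappa$-equivalent, and a tree of cardinality at most $\kappa$ becomes a tree on $\omega\times\kappa$ once its ordinals are renamed. By Theorem \ref{thm:count}, it is therefore enough to show that every tree $U$ is $\sim_\kappa$-equivalent to a tree of cardinality at most $\kappa$.

Take a regular $\theta>\kappa$ with $U\in H_\theta$, and an elementary substructure of $H_\theta$ of cardinality $\kappa$ that includes $V_\kappa\cup\{U\}$. Let $\pi:N\to H_\theta$ be the inverse of its transitive collapse, and let $\pi(\bar U)=U$. Then $\bar U$ is a tree of cardinality at most $\kappa$, and $\pi$ is the identity on $V_\kappa$.

Let $g$ be $V$-generic for a poset in $V_\kappa$. Then $\pi$ extends to an elementary embedding $N[g]\to H_\theta[g]$. Every real of $V[g]$ has a name in $V_\kappa$, so it belongs to $N[g]$, and it is fixed by this embedding. Both models compute ranks correctly. Hence for all reals $x,y\in V[g]$ we have $\rho_{\bar U}(x)\le\rho_{\bar U}(y)$ if and only if $\rho_U(x)\le\rho_U(y)$. Thus $\bar U\sim_\kappa U$.
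\end{proof}

Given this bound, the semiscale is constructed as in Wilson \cite[Lemma 3.3]{WilStrong}.

\begin{proof}[Proof of Lemma \ref{lem:complement}]
Put $U=j(T)$ and $W=j(U)$. By Lemma \ref{lem:norms}, there is in $V$ a set $\sigma\subset U$ of cardinality at most $\kappa^+$ such that
\[
\forall u\in U\ \exists v\in\sigma\ (U^u\sim_\kappa U^v).
\]
In $V[G]$, fix an enumeration $(v_i:i<\omega)$ of $\sigma$, with repetitions allowed. Since $j\restriction\sigma\in V$, the sequence $(j(v_i):i<\omega)$ also belongs to $V[G]$.

Let $H\subset\Col(\omega,\lambda)$ be $V[G]$-generic. By ($\ast$), there is a generic extension $M'$ of $M$, by a poset in $V^M_{j(\kappa)}$, that has the same reals as $V[G][H]$.

If $g$ is $V$-generic for a poset in $V_\kappa$, then $j$ extends to an elementary embedding $V[g]\to M[g]$ that fixes every real. By the absoluteness of wellfoundedness, $p[T]=p[U]$ holds in $V[g]$. Applying $j$ to this fact about $T$, $U$, and $\kappa$, we see that $p[U]=p[W]$ holds in $M'$, and therefore in $V[G][H]$. Working in $V[G][H]$, let
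\[
A=\omega^\omega\setminus p[U]=\omega^\omega\setminus p[W].
\]
For $u\in U$, the tree $j(U^u)=W^{j(u)}$ is a subtree of $W$, so
\[
\varphi_u(x)=\rho_{W^{j(u)}}(x)
\]
defines a norm on $A$.

\begin{claim}\label{claim:equivalent}
For every $u\in U$ there is an $i<\omega$ such that $\varphi_u$ is equivalent to $\varphi_{v_i}$.
\end{claim}

\begin{proof}
Choose $i$ such that $U^u\sim_\kappa U^{v_i}$ in $V$. Then $M$ satisfies $W^{j(u)}\sim_{j(\kappa)}W^{j(v_i)}$. So the rank functions of these two trees order the reals of $M'$ in the same way, and every element of $A$ is a real of $M'$.
\end{proof}

\begin{claim}\label{claim:semiscale}
In $V[G][H]$, the sequence $(\varphi_{v_i}:i<\omega)$ is a semiscale on $A$.
\end{claim}

\begin{proof}
Suppose that $x_m\to y$, where each $x_m$ is in $A$, and that every $\varphi_{v_i}$ is eventually constant along $(x_m:m<\omega)$. By Claim \ref{claim:equivalent}, so is $\varphi_u$ for every $u\in U$.

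Assume that $y\notin A$, and let $f$ be a branch of $U_y$. For $k<\omega$ let $u_k=(y\restriction k,f\restriction k)\in U$ and $s_k=j(f\restriction k)$, so that $j(u_k)=(y\restriction k,s_k)\in W$. For all large $m$ the real $x_m$ extends $y\restriction k$, and then \eqref{eq:rank} gives
\[
\varphi_{u_k}(x_m)=\rank_{W_{x_m}}(s_k)+k.
\]
The map $\gamma\mapsto\gamma+k$ on the ordinals is injective, so $\rank_{W_{x_m}}(s_k)$ has a constant value $\gamma_k$ for all large $m$. Since $s_{k+1}$ properly extends $s_k$, we have $\gamma_{k+1}<\gamma_k$ for every $k$. This is impossible.
\end{proof}

Let $\tilde T$ be the tree of this semiscale, so that $p[\tilde T]=\omega^\omega\setminus p[j(T)]$ in $V[G][H]$. The tree $\tilde T$ is a subset of $V$. It is defined in $V[G][H]$ from $W$ and $(j(v_i):i<\omega)$, which lie in $V[G]$, and neither the definition nor these parameters depend on $H$. By the weak homogeneity of $\Col(\omega,\lambda)$, the tree $\tilde T$ belongs to $V[G]$ and is the same for all $H$. Hence $(j(T),\tilde T)$ is $\Col(\omega,\lambda)$-absolutely complementing in $V[G]$.
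\end{proof}

Since Lemma \ref{lem:complement} places no restriction on $T$, it also applies outside the projective hierarchy.

\begin{corollary}
Let $\kappa$ be strong and let $B\subset\omega^\omega\times\omega^\omega$ be universally Baire. In every generic extension $V[G]$ in which $(\kappa^+)^V$ is countable, the projection of the canonical extension of $B$ is universally Baire.
\end{corollary}

\begin{proof}
Let $\lambda\ge\kappa$ be at least the cardinality of the poset adding $G$, and let $j$ be $\lambda$-adequate with critical point $\kappa$. In $V$, take a $\Col(\omega,\lambda)$-absolutely complementing pair $(S,S')$ of trees on $\omega\times\omega\times\Ord$ with $p[S]=B$. In every generic extension we have $p[S]\subset p[j(S)]$ and $p[S']\subset p[j(S')]$. We also have $p[j(S)]\cap p[j(S')]=\emptyset$, by elementarity and the absoluteness of wellfoundedness. So $p[j(S)]=p[S]$ in $V[G]$. Let $T$ be obtained from $S$ by coding the second coordinate into the third. In $V[G]$, the set $p[j(T)]$ is then the projection of $p[S]$, and Lemma \ref{lem:complement} provides a $\Col(\omega,\lambda)$-absolute complement for $j(T)$.
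\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

Fix a measurable cardinal $\kappa$. We approximate the existence of a homomorphism by a decreasing sequence of quasi-orders $\le_\xi$, and count the equivalence classes of these by induction on $\xi$.

For $k<\omega$, a \emph{$k$-child} of a tree $U$ is a tree of the form $U/\langle(k,\alpha)\rangle$, where $\langle(k,\alpha)\rangle\in U$ and $U/u=\{v:u^\frown v\in U\}$.

\begin{definition}
By recursion on the ordinal $\xi$, we let $U\le_\xi W$ if for all $\zeta<\xi$ and $k<\omega$, and for every $k$-child $U'$ of $U$, there is a $k$-child $W'$ of $W$ with $U'\le_\zeta W'$. We write $U\equiv_\xi W$ if $U\le_\xi W$ and $W\le_\xi U$.
\end{definition}

By induction, each $\le_\xi$ is reflexive and transitive. It is immediate from the definition that $U\le_\xi W$ implies $U\le_\zeta W$ for all $\zeta<\xi$, and that the converse holds when $\xi$ is a limit ordinal. The recursion deciding whether $U\le_\xi W$ involves only ordinals up to $\xi$ and nodes of $U$ and $W$. It is therefore absolute to $H_\theta$ whenever $\theta$ is regular and uncountable and $\xi,U,W\in H_\theta$.

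\begin{lemma}\label{lem:hom}
If $U$ and $W$ are trees on $\omega\times\kappa$ and $U\le_{\kappa^+}W$, then there is a homomorphism from $U$ to $W$.
\end{lemma}

\begin{proof}
We define $h(u)\in W$ by recursion on the length of $u\in U$, maintaining $U/u\le_{\kappa^+}W/h(u)$. Let $h(\emptyset)=\emptyset$. Suppose that $h(u)$ is defined and $u'=u^\frown\langle(k,\alpha)\rangle\in U$. For each $\zeta<\kappa^+$ there is a $\beta<\kappa$ such that $w=h(u)^\frown\langle(k,\beta)\rangle$ belongs to $W$ and $U/u'\le_\zeta W/w$. A single $\beta$ works for unboundedly many $\zeta<\kappa^+$. The corresponding $w$ satisfies $U/u'\le_{\kappa^+}W/w$, and we let $h(u')=w$.
\end{proof}

By a \emph{triple} we mean a triple $(k,\zeta,U)$ in which $k<\omega$, $\zeta$ is an ordinal, and $U$ is a tree. We quasi-order the triples by
\[
(k,\zeta,U)\preceq(k',\zeta',U')\iff k=k'\text{ and }\zeta\le\zeta'\text{ and }U\le_\zeta U'.
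\]
The next lemma is the form of Shelah's theorem that we need. For completeness we include a proof, by the usual method of shifting indiscernibles.

\begin{lemma}[essentially Shelah \cite{She}]\label{lem:shelah}
For every sequence $\vec q=(q_\alpha:\alpha<\kappa)$ of triples there are $\alpha<\beta<\kappa$ with $q_\alpha\preceq q_\beta$.
\end{lemma}

\begin{proof}
Take a regular $\theta>\kappa$ with $\vec q\in H_\theta$ and a wellordering $\lhd$ of $H_\theta$. Let $\mathcal H=(H_\theta,\in,\lhd,\vec q\,)$, with $\vec q$ as a constant. Since $\kappa$ is measurable, Rowbottom's theorem (see \cite[Section 7]{Kan}) gives ordinals $\alpha_0<\alpha_1<\cdots$ below $\kappa$ that are indiscernible for $\mathcal H$. Let $X\prec\mathcal H$ be the Skolem hull of $\{\alpha_i:i<\omega\}$. The shift $\alpha_i\mapsto\alpha_{i+1}$ extends to an elementary embedding $e:X\to X$. This embedding fixes $\vec q$ and every natural number. It is strictly increasing on the wellordered set $X\cap\Ord$, so $\zeta\le e(\zeta)$ for every ordinal $\zeta\in X$.

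We show by induction on $\xi\in X\cap\Ord$ that
\begin{equation}\label{eq:shift}
U\le_\xi e(U)\quad\text{for every tree }U\in X.
\end{equation}
Suppose that $U\in X$ and $U\not\le_\xi e(U)$. Then there are $\zeta<\xi$, $k<\omega$, and a $k$-child $U'$ of $U$ such that no $k$-child $W'$ of $e(U)$ satisfies $U'\le_\zeta W'$. Because $\xi$, $U$, and $e(U)$ all belong to $X\prec\mathcal H$, we can choose $\zeta$ and $U'$ in $X$. But $e(U')$ is a $k$-child of $e(U)$ by the elementarity of $e$, and $U'\le_\zeta e(U')$ by the induction hypothesis. This contradiction proves \eqref{eq:shift}.

Now write $q_{\alpha_0}=(k,\zeta,U)$. Its coordinates belong to $X$, and
\[
q_{\alpha_1}=e(q_{\alpha_0})=(k,e(\zeta),e(U)).
\]
Since $\zeta\le e(\zeta)$ and $U\le_\zeta e(U)$, we have $q_{\alpha_0}\preceq q_{\alpha_1}$.
\end{proof}

\begin{lemma}\label{lem:downward}
Let $\nu\ge\kappa$ be a cardinal and let $Q$ be a set of at most $\nu$ triples. Then $(Q,\preceq)$ has at most $\nu^{<\kappa}$ downward closed subsets.
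\end{lemma}

\begin{proof}
Let $D\subset Q$ be downward closed. For as long as possible, choose $q_\beta\in Q\setminus D$ such that $q_\alpha\not\preceq q_\beta$ for all $\alpha<\beta$. By Lemma \ref{lem:shelah}, the recursion stops at some $\delta<\kappa$. Then
\[
Q\setminus D=\{q\in Q:q_\alpha\preceq q\text{ for some }\alpha<\delta\}.
\]
The inclusion from left to right holds because the recursion has stopped, and the other because $D$ is downward closed. So $D$ is determined by a sequence in $Q$ of length less than $\kappa$.
\end{proof}

We can now count. For each $\xi\le\kappa^+$, choose a set $R_\xi$ of representatives for the $\equiv_\xi$-classes of trees on $\omega\times\kappa$, and let
\[
Q_\xi=\{(k,\zeta,U):k<\omega,\ \zeta<\xi,\ U\in R_\zeta\}.
\]
For a tree $W$ on $\omega\times\kappa$, let
\[
D_\xi(W)=\{(k,\zeta,U)\in Q_\xi:U\le_\zeta W'\text{ for some $k$-child $W'$ of }W\}.
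\]

\begin{claim}\label{claim:invariant}
The set $D_\xi(W)$ is downward closed in $(Q_\xi,\preceq)$, and it determines $W$ up to $\equiv_\xi$.
\end{claim}

\begin{proof}
Suppose that $(k,\zeta,U)\preceq(k,\zeta',U')$ in $Q_\xi$, and that $U'\le_{\zeta'}W'$ for a $k$-child $W'$ of $W$. Since $\zeta\le\zeta'$, we have $U\le_\zeta U'\le_\zeta W'$. So $D_\xi(W)$ is downward closed.

Now suppose that $D_\xi(W_0)=D_\xi(W_1)$. Let $\zeta<\xi$ and let $W_0'$ be a $k$-child of $W_0$. As $W_0'$ is a tree on $\omega\times\kappa$, there is a $U\in R_\zeta$ with $U\equiv_\zeta W_0'$. The triple $(k,\zeta,U)$ lies in $D_\xi(W_0)$, and hence in $D_\xi(W_1)$. So $W_1$ has a $k$-child $W_1'$ with $W_0'\le_\zeta U\le_\zeta W_1'$. This shows that $W_0\le_\xi W_1$, and $W_1\le_\xi W_0$ follows by symmetry.
\end{proof}

\begin{claim}\label{claim:count}
We have $|R_\xi|\le\kappa$ for all $\xi<\kappa^+$, and $|R_{\kappa^+}|\le\kappa^+$.
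\end{claim}

\begin{proof}
By Claim \ref{claim:invariant}, $|R_\xi|$ is at most the number of downward closed subsets of $Q_\xi$. Let $\xi<\kappa^+$ and assume inductively that $|R_\zeta|\le\kappa$ for all $\zeta<\xi$. Then $|Q_\xi|\le\kappa$. Since $\kappa$ is inaccessible, Lemma \ref{lem:downward} gives $|R_\xi|\le\kappa^{<\kappa}=\kappa$.

It follows that $|Q_{\kappa^+}|\le\kappa^+$. Every sequence in $\kappa^+$ of length less than $\kappa$ is bounded, so Lemma \ref{lem:downward} gives
\[
|R_{\kappa^+}|\le(\kappa^+)^{<\kappa}=\kappa^+\cdot\kappa^{<\kappa}=\kappa^+.\qedhere
\]
\end{proof}

By Lemma \ref{lem:hom}, every tree on $\omega\times\kappa$ is homomorphically equivalent to a member of $R_{\kappa^+}$. So by Claim \ref{claim:count} there are at most $\kappa^+$ homomorphic equivalence classes.

For the lower bound, let $z$ be the real with constant value $0$. For $\gamma<\kappa^+$, let $Z_\gamma$ be the tree of all pairs $(z\restriction|s|,s)$ in which $s$ is a strictly decreasing finite sequence of ordinals less than $\gamma$. Then $\rho_{Z_\gamma}(z)=\gamma$, so no two of these trees are homomorphically equivalent. Each has cardinality at most $\kappa$, and so has a copy on $\omega\times\kappa$. This proves Theorem \ref{thm:count}, and with it Theorem \ref{thm:main}.

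\end{document}
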